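\documentclass[showkeys]{revtex4}
\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\begin{document}
\title{Chiral magnetic effect of calorons to all orders in the magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study the chiral magnetic effect of light quarks in a self-dual gluon field at finite temperature $T$, keeping all quark modes and all orders in a uniform magnetic field $B$. An exact identity expresses the induced longitudinal current through the topological charge density, the zero-mode density, and the current of a scalar with a gap $2B$. We also construct the zero modes for every $B$. It follows that the total current saturates, and is bounded by $2Q+O(1/B)$ for topological charge $Q$. For the Harrington-Shepard caloron of any size $\rho$, we obtain the strong-field current, charge dipole and quark determinant explicitly, with errors of order $1/B$. The saturated current falls as $(\rho T)^{-2}$ at high $T$, the dipole changes sign as a function of $\rho T$, and the determinant is suppressed by $e^{-B\rho^2/2}$. The familiar linear dependence on $B$ is recovered for small calorons.
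\end{abstract}
\maketitle

\section{Introduction}
The gluon fields of {\it quantum chromodynamics} (QCD) carry a topological charge $Q$, which changes the chirality of light quarks through the axial anomaly. In the hot matter produced in noncentral heavy ion collisions, this happens in the presence of a strong magnetic field. The chirality is then converted into an electric current along the field, which is called the {\it chiral magnetic effect} (CME)~\cite{KMW,FKW}. Counting states in the lowest Landau level suggests that, in a very strong field, a transition of charge $Q$ changes the total current by $2Q$ times the quark charge~\cite{KMW}.

Nam, Kao and Yu~\cite{NKY} computed the CME in the instanton-liquid model, using the Harrington-Shepard (HS) caloron~\cite{HS} to fix the $T$ dependence of the model parameters. They expanded the quark propagator to first order in $B$, and found a current which grows linearly with $B$ and decreases with $T$ as the ensemble becomes dilute. The closest analytical work beyond linear order is that of Ba\c{s}ar, Dunne and Kharzeev~\cite{BDK}. They observed that one chirality of the squared Dirac operator reduces to two scalar operators. They then studied zero modes and the tensor polarization in limiting cases, replacing a large instanton by a constant field strength. The response of an actual instanton has been computed on the lattice~\cite{BCLP,ABPZ}. Ref.~\cite{BBS} treated calorons with nontrivial holonomy numerically and found an induced charge but no visible current. In full QCD, a charge dipole correlated with the topological charge has been measured~\cite{Bali}, while a constant equilibrium current is known to be absent~\cite{Yamamoto,Brandt}.

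In the present work, we treat the quark in the full caloron field without expanding in $B$ or projecting onto a set of modes. The main results are the identity in Eq.~(\ref{eq:ID}), the zero modes in Eq.~(\ref{eq:ZM}) and the determinant formula in Eq.~(\ref{eq:DET}), which hold for every $B$, together with their explicit strong-field limits, Eqs.~(\ref{eq:IHS}), (\ref{eq:PHS}) and (\ref{eq:DETB}). To our knowledge these results are new, while the tools are borrowed. The variation used in Section III\,A is the one behind the holomorphic anomaly formula of Bismut, Gillet and Soul\'e~\cite{BGS}. Eq.~(\ref{eq:SIG}) comes from the inverse ADHM construction~\cite{CG}, and correcting an approximate solution with a positive Laplacian is H\"ormander's method~\cite{Hor}.

Section II sets up the formalism and the estimates that we need. Section III contains the results with their derivations, and Section IV gives a summary and outlook.

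\section{Formalism}
\subsection{Quark operators and observables}
We use Euclidean coordinates $(x_1,x_2,x_3=z,x_4=\tau)$, with $r=|\bm x|$, $w=x_1+ix_2$ and $\xi=z+i\tau$. The quark has mass $m$, lies in the fundamental representation of SU($N_c$), and is antiperiodic under $\tau\to\tau+1/T$. Its covariant derivative is
\begin{equation}
D_\mu=\partial_\mu-iA_\mu-ia_\mu,\qquad a_\mu=\tfrac{B}{2}(-x_2,x_1,0,0),
\end{equation}
where $B\ge0$ includes the quark charge. The field strengths of $A$ and $a$ are $G_{\mu\nu}$ and $f_{\mu\nu}$. We take $A$ to be any smooth self-dual field of charge $Q>0$ with trivial holonomy. By this we mean that $\partial^kA=O(r^{-2-k})$ at large $r$ in some periodic gauge. Its topological charge density is $q=\epsilon_{\mu\nu\alpha\beta}\tr\, G_{\mu\nu}G_{\alpha\beta}/(32\pi^2)\ge0$.

Define $X=D_1+iD_2$ and $Y=D_3-iD_4$. Self-duality gives $[X,Y]=0$ and $G_{12}=G_{34}$. The chiral block $\mathcal D$ of the Dirac operator can be written as
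\begin{equation}
\mathcal D=\begin{pmatrix}d_0^\dagger\\ d_1\end{pmatrix},\qquad
d_0=\begin{pmatrix}X\\Y\end{pmatrix},\qquad d_1=(-Y,\;X),\qquad d_1d_0=0 .
\end{equation}
Then $H\equiv\mathcal D^\dagger\mathcal D=d_0d_0^\dagger+d_1^\dagger d_1$ and, as in Ref.~\cite{BDK}, $\mathcal D\mathcal D^\dagger=\mathrm{diag}(H_\up,H_\dn)$ with
\begin{equation}
\label{eq:H}
H_\up=d_0^\dagger d_0=-D^2-B,\qquad H_\dn=d_1d_1^\dagger=-D^2+B\ \ge\ 2B .
\end{equation}
The inequality follows from $H_\up\ge0$. For a general Abelian field, $B$ in these two operators is replaced by $f_{12}-f_{34}$.

Since $A$ decays, the essential spectra of $H$ and $H_{\up,\dn}$ lie in $[\pi^2T^2,\infty)$. Moreover, $H_\up$ has no zero mode. Such a mode would obey $X\eta=Y\eta=0$. For large fixed $|w|$, the operator $Y$ on the $\xi$ cylinder is a small perturbation of the free one, which has the gap $\pi T$. Hence $\eta=0$ at large $|w|$, and the Cauchy-Riemann equation $X\eta=0$ then gives $\eta=0$ everywhere. Thus $H_\up$ and $H_\dn$ both have a gap.

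The relative index theorem~\cite{GL} states that, if two Dirac operators coincide and are bounded away from zero outside a compact set, their indices differ by the integral of the difference of their index densities. Cutting off the tail of $A$ does not change the index, and comparison with $A=0$ gives index $Q$. Therefore $\mathcal D$ has exactly $Q$ zero modes for every $B$.

We regularize the logarithm of the quark determinant by proper time:
\begin{equation}
W=\tfrac12\Tr F(H)+\tfrac12\Tr F(\mathcal D\mathcal D^\dagger),\qquad
W_{\up,\dn}=\Tr F(H_{\up,\dn}),\qquad
F(\lambda)=-\int_\epsilon^\infty\frac{dv}{v}\,e^{-v(\lambda+m^2)} .
\end{equation}
The values at $A=0$ are subtracted, and $\Lambda^2=e^{-\gamma_E}/\epsilon$ is the cutoff. The current per unit quark charge is $j_\mu=\delta W/\delta a_\mu=i\langle\bar\psi\gamma_\mu\psi\rangle$. By cyclicity, the two traces in $W$ have the same variation (see also Ref.~\cite{HLM}). The off-diagonal part of $\delta(\mathcal D\mathcal D^\dagger)$ drops out of the trace, so that
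\begin{equation}
j=j^\up+j^\dn,\qquad j^{\up,\dn}_\mu=\delta W_{\up,\dn}/\delta a_\mu .
\end{equation}
Each part is conserved by gauge invariance. Our observables are the total CME current and the charge dipole,
\begin{equation}
I(\tau)=\int d^3x\,j_3,\qquad \mathcal P=\int d^4x\;z\,j_4 ,
\end{equation}
and $I^\dn$, $\mathcal P^\dn$ are defined in the same way from $j^\dn$. The time-averaged dipole moment is $-iT\mathcal P$. It is imaginary on a single Euclidean configuration, as in Ref.~\cite{Bali}. All large-$B$ estimates below refer to fixed $A$ and $T$, with the limit $m\to0$ taken first.

\subsection{Local estimates}
We need the following two estimates, in which $C$ does not depend on $B$:
\begin{equation}
\label{eq:EST}
j^{\up},\,j^\dn=O(r^{-5})\quad\text{at fixed }B,\qquad\qquad
|j^\dn|\le\frac{C}{B\,(1+r)^5}\quad\text{at large }B .
\end{equation}
Both currents are first derivatives of a Green function at coincident points. Owing to the gap, these Green functions decay exponentially~\cite{CT}, also at $m=0$. The current at $x$ can therefore be expanded in the gluon field near $x$. The remainder after any finite order is the next power of the field, integrated against exponentially decaying kernels.

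At large $r$ we expand in $A$. The zeroth order vanishes, and the first is traceless in color. In the second order, replace $A$ by its value at $x$. The result is proportional to $\tr A_\mu A_\nu$, so its coefficient is that for a constant Abelian potential. A constant spatial potential is a pure gauge, and a constant $A_4$ induces only a density which is odd in $A_4$. Hence this term vanishes as well. Every other term has a further derivative or a further power of $A$, which gives the first estimate.

For $H_\dn$ the decay length is at most $B^{-1/2}$, since the diamagnetic inequality bounds the kernel of $(-D^2+B)^{-1}$ by that of $(-\partial^2+B)^{-1}$. We write the thermal Green function as a sum over images. The images with winding number $\pm\ell\ne0$ are $O(e^{-|\ell|\sqrt B/2T})$, and the large-$r$ argument applies to each such pair. For the direct term we use the Fock-Schwinger gauge centered at $x$. Each factor of $G$ then costs $B^{-1}$, each derivative costs $B^{-1/2}$, and terms linear in $G$ are traceless. The term $B^{-1/2}\tr\,GG$ is absent, because inversion through $x$ reverses the current but leaves constant $G$ and $f$ unchanged. The leading terms are thus of the form $B^{-1}\tr\,G\,DG$, which gives the second estimate.

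The same expansion applies to the density of $W_\dn$. Its terms of order $B^0$ are $\tr\,G_{12}^2$ and $\tr(G_{23}^2+G_{31}^2)$ with numerical coefficients, together with the usual scalar logarithm $\tr\,G_{\mu\nu}^2\ln(\Lambda^2/B)/(192\pi^2)$. Terms with one derivative vanish by inversion. For a spherically symmetric field of unit charge, each of the three components $G_{12},G_{23},G_{31}$ has $\int\tr\,G_{ij}^2=4\pi^2/3$. Consequently,
\begin{equation}
\label{eq:WD}
W_\dn=\tfrac1{12}\ln(\Lambda^2/B)+\text{(a pure number)}+O(1/B).
\end{equation}

\subsection{Harrington-Shepard caloron}
Let $\xi_\ell=\xi-i\ell/T$ and $x_\ell^2=|w|^2+|\xi_\ell|^2$. The HS caloron is built from
\begin{equation}
\label{eq:PI}
\Pi=1+\sum_{\ell\in\mathbb Z}\frac{\rho^2}{x_\ell^2}=\frac{\cosh y-\cos t}{\cosh s-\cos t},\qquad
\cosh y\equiv\cosh s+c\,\frac{\sinh s}{s},
\end{equation}
where $s=2\pi Tr$, $t=2\pi T\tau$ and $c=2\pi^2\rho^2T^2$. We write $p=\ln\Pi$, $\partial_\pm=\partial_1\pm i\partial_2$ and $\partial'_\pm=\partial_3\pm i\partial_4$, and denote $X$ at $B=0$ by $X_0$. Up to a constant color rotation, the 't~Hooft ansatz reads
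\begin{equation}
\label{eq:XY}
X_0=\partial_++\begin{pmatrix}\frac12\partial_+p&\partial'_+p\\0&-\frac12\partial_+p\end{pmatrix},\qquad
Y=\partial'_-+\begin{pmatrix}\frac12\partial'_-p&-\partial_-p\\0&-\frac12\partial'_-p\end{pmatrix}.
\end{equation}
With $h=\sum_\ell(-1)^\ell/x_\ell^2$, the two spinor components of the known $B=0$ zero mode~\cite{GPY} are the color doublets
\begin{equation}
\label{eq:PSI}
\psi^{(1)}=\frac{\rho\sqrt\Pi}{2\pi}\begin{pmatrix}\partial'_+\\-\partial_+\end{pmatrix}\frac h\Pi,\qquad
\psi^{(2)}=-\frac{\rho\sqrt\Pi}{2\pi}\begin{pmatrix}\partial_-\\\partial'_-\end{pmatrix}\frac h\Pi .
\end{equation}
This mode has unit norm: $|\psi|^2=\rho^2\partial^2(h^2/\Pi)/(4\pi^2)$, and the integral is the flux at the pole of $h^2/\Pi$.

The standard formula $q=-\partial^2\partial^2\ln\Pi/(16\pi^2)$ holds away from the poles. The logarithm of the denominator in Eq.~(\ref{eq:PI}) is biharmonic there, so everywhere
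\begin{equation}
q=-\frac{\partial^2\partial^2\ln(\cosh y-\cos t)}{16\pi^2},\qquad
\ln(\cosh y-\cos t)=y-\ln2-2\sum_{k\ge1}\frac{e^{-ky}}{k}\cos kt .
\end{equation}
For $k\ge1$, only $\partial_\tau^4$ survives the spatial integration. Therefore
\begin{equation}
\label{eq:KAP}
\int d^3x\,q=T\Big[1+2\sum_{k\ge1}\kappa_k\cos kt\Big],\qquad
\kappa_k=\frac{k^3}{2}\int_0^\infty ds\,s^2e^{-ky}.
\end{equation}
The $\tau$ average of $\ln\Pi$ is $\pi\rho^2T/r+O(r^{-2})$. Integrating by parts gives $\int d^4x\,r^2q=24\pi^2\rho^2/(16\pi^2)$, and hence
\begin{equation}
\label{eq:MOM}
\int d^4x\,z^2q=\frac{\rho^2}{2},\qquad \int d^4x\,|w|^2q=\rho^2\qquad\text{for every }T .
\end{equation}

\section{Analytical results}
\subsection{An exact identity for the CME current}
First, we show that for every $B$, $T$ and $m$ the current $\tilde\jmath=j-2j^\dn$ obeys
\begin{equation}
\label{eq:ID}
\partial_1\tilde\jmath_2-\partial_2\tilde\jmath_1+\partial_4\tilde\jmath_3-\partial_3\tilde\jmath_4=2\,(q-n_m),\qquad
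n_m(x)=\tr\,\langle x|\frac{m^2}{H+m^2}-\frac{m^2}{\mathcal D\mathcal D^\dagger+m^2}|x\rangle .
\end{equation}

To derive it, take a real function $\phi$ of compact support and the variation $\delta a=(\partial_2\phi,-\partial_1\phi,-\partial_4\phi,\partial_3\phi)$. Since $\tilde\jmath=j^\up-j^\dn$, the change of $W_\up-W_\dn$ is the integral of $\phi$ times the left side of Eq.~(\ref{eq:ID}). On the other hand, $\delta X=[\phi,X]$ and $\delta Y=[\phi,Y]$, so that
\begin{equation}
\delta H_\up=2d_0^\dagger\phi\,d_0-\{\phi,H_\up\},\qquad
\delta H_\dn=\{\phi,H_\dn\}-2d_1\phi\,d_1^\dagger .
\end{equation}
Put $u(\lambda)=\lambda F'(\lambda)=e^{-\epsilon(\lambda+m^2)}[1-m^2/(\lambda+m^2)]$. Cyclicity of the trace gives
\begin{equation}
\label{eq:VAR}
\delta(W_\up-W_\dn)=2\Tr\,\phi\big[u(d_0d_0^\dagger)+u(d_1^\dagger d_1)-u(H_\up)-u(H_\dn)\big]
=2\Tr\,\phi\big[u(H)-u(\mathcal D\mathcal D^\dagger)\big].
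\end{equation}
The last step uses $d_1d_0=0$ and $u(0)=0$. As $\epsilon\to0$, the first term of $u$ gives the axial anomaly. This equals $q$, since $\tr\,G=0$ and $f_{\mu\nu}\tilde f_{\mu\nu}=0$. The second term gives $-n_m$, which proves Eq.~(\ref{eq:ID}).

As a check, take an SU(2) instanton with $B=T=0$ and $m\to0$. Then $j=0$, and $j^\dn$ comes only from the spin term in $H_\dn$. The identity becomes $q-|\psi|^2=\partial^2\tr\,\Delta_{\rm reg}(x,x)$, where the scalar propagator of Ref.~\cite{BCCL} gives $\tr\,\Delta_{\rm reg}=-\rho^2/[4\pi^2(x^2+\rho^2)^2]$. Both sides equal $6\rho^4/[\pi^2(x^2+\rho^2)^4]-2\rho^2/[\pi^2(x^2+\rho^2)^3]$.

From now on we take $m\to0$ at $T>0$. Because of the gap, $n_m$ tends to the total density $n\ge0$ of the $Q$ orthonormal zero modes in the magnetic field. We integrate Eq.~(\ref{eq:ID}) with the weights $1$ and $z^2/2$. Boundary terms vanish by Eq.~(\ref{eq:EST}), and we obtain
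\begin{equation}
\label{eq:INT}
\frac{d}{d\tau}(I-2I^\dn)=2\int d^3x\,(q-n),\qquad
\mathcal P-2\mathcal P^\dn=\int d^4x\,z^2(q-n).
\end{equation}
By current conservation, the flux $\int d\tau\,d^2x_\perp\,j_3$ is independent of $z$, and it vanishes at infinity. The same holds for $j^\dn$. Thus $I$ and $I^\dn$ have zero time average, in agreement with Refs.~\cite{Yamamoto,Brandt}, and this fixes the integration constant in Eq.~(\ref{eq:INT}). Since $q$ and $n$ are nonnegative and both integrate to $Q$,
\begin{equation}
\label{eq:BOUND}
|I-2I^\dn|\le2Q\quad\text{for every }B,\qquad\qquad |I(\tau)|\le2Q+O(1/B).
\end{equation}
The linear growth found in Ref.~\cite{NKY} therefore cannot persist for any of these backgrounds.

\subsection{Zero modes for arbitrary magnetic field}
Next, we construct the zero modes from those at $B=0$. Multiplication by $\bar w$, projected onto the $B=0$ zero modes, is a $Q\times Q$ matrix. We assume that it has distinct eigenvalues $\bar w_i$, which is automatic for $Q=1$, and denote its eigenvectors by $\psi_i$.

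By construction, $(\bar w-\bar w_i)\psi_i$ is orthogonal to all $B=0$ zero modes. Since $[X_0,\bar w]=2$ and $[X_0^\dagger,\bar w]=0$, the $B=0$ operator $\mathcal D$ maps it to $(0,2\psi_i^{(2)})$. Hence it equals $d_1^\dagger\sigma_i$, with $\sigma_i=2(-D^2)^{-1}\psi^{(2)}_i$ and all operators taken at $B=0$. In components,
\begin{equation}
\label{eq:SIG}
-Y^\dagger\sigma_i=(\bar w-\bar w_i)\,\psi_i^{(1)},\qquad X_0^\dagger\sigma_i=(\bar w-\bar w_i)\,\psi_i^{(2)} .
\end{equation}
Let $g_i=\exp[-B(|w|^2-2w\bar w_i+|w_i|^2)/4]$, so that $|g_i|=e^{-B|w-w_i|^2/4}$. For every $B$, a basis of zero modes is
\begin{equation}
\label{eq:ZM}
\Psi_i=\Phi_i-d_1^\dagger\chi_i,\qquad
\Phi_i=g_i\begin{pmatrix}\psi_i^{(1)}\\ \psi_i^{(2)}+B\sigma_i\end{pmatrix},\qquad
\chi_i=H_\dn^{-1}\big(Bg_iX_0\sigma_i\big).
\end{equation}

To verify this, note that $Xg_i=g_iX_0$ and $X^\dagger g_i=g_i[X_0^\dagger+B(\bar w-\bar w_i)]$ as operators. Eq.~(\ref{eq:SIG}) and the $B=0$ Dirac equation then give
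\begin{equation}
d_0^\dagger\Phi_i=g_iB\big[(\bar w-\bar w_i)\psi_i^{(1)}+Y^\dagger\sigma_i\big]=0,\qquad d_1\Phi_i=Bg_iX_0\sigma_i .
\end{equation}
As $d_0^\dagger d_1^\dagger=0$ and $d_1d_1^\dagger=H_\dn$, we have $\mathcal D\Psi_i=0$.

It remains to show that the $\Psi_i$ are independent. Let $g=e^{-B|w|^2/4}$. Using $\partial_w(1/\bar w)=\pi\delta^2(w)$ and Eq.~(\ref{eq:SIG}), we find
\begin{equation}
d_1^\dagger\big|_{B=0}\,\frac{gg_i\,\sigma_i}{\bar w-\bar w_i}
=g\,\Phi_i-2\pi e^{-B|w_i|^2/4}\,\delta^2(w-w_i)\begin{pmatrix}0\\\sigma_i\end{pmatrix}.
\end{equation}
We pair this with any $B=0$ zero mode $\psi'$, which annihilates the left side. Since $d_1(g\psi')=0$, we may also replace $\Phi_i$ by $\Psi_i$ in the pairing. Thus
\begin{equation}
\label{eq:PAIR}
e^{B|w_i|^2/4}\langle g\psi',\Psi_i\rangle=2\pi\int_{w=w_i}d^2\xi\;\psi'^{(2)\dagger}\sigma_i=\langle\psi',\psi_i\rangle ,
\end{equation}
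where the second equality is the first one at $B=0$. So the $Q$ modes $\Psi_i$ are independent and form a basis. Taking $\psi'=\psi_i$ also shows that
\begin{equation}
S_i=\int d^2\xi\,|\sigma_i(w_i,\xi)|^2>0 .
\end{equation}

\subsection{Saturation in a strong field}
At large $B$, the $i$th mode concentrates on the cylinder $w=w_i$. There $\sigma_i$ solves the two-dimensional Dirac equation $Y^\dagger\sigma_i=0$. More precisely,
\begin{equation}
\label{eq:SAT}
\|\Psi_i\|^2=2\pi BS_i+O(1),\qquad
\int d^2x_\perp\,n=\sum_{i=1}^Q\frac{|\sigma_i(w_i,\xi)|^2}{S_i}+O(1/B).
\end{equation}
The last error is measured in the norm $\int d^2\xi\,e^{2\mu|z|}|\cdot|$, with a small fixed $\mu>0$.

For the proof we drop the index $i$. The functions $\psi$, $\sigma$ and their covariant derivatives decay exponentially and do not depend on $B$. Gaussian integration over $x_\perp$, in which the terms linear in $w-w_i$ cancel, gives
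\begin{equation}
\int d^2x_\perp|\Phi|^2=2\pi B|\sigma(w_i,\xi)|^2+O(1),\qquad
\|\Phi^{(1)}\|=O(B^{-1/2}),\qquad \|X\Phi^{(2)}\|,\ \|d_1\Phi\|=O(B^{1/2}).
\end{equation}
From $H_\dn\ge2B$ we get $\|\chi\|=O(B^{-1/2})$ and $\|d_1^\dagger\chi\|^2=\langle\chi,d_1\Phi\rangle=O(1)$. The cross term in $|\Psi|^2$ is, after a partial integration in the transverse plane,
\begin{equation}
\int d^2x_\perp\,\Phi^\dagger d_1^\dagger\chi=\int d^2x_\perp\big[(X\Phi^{(2)})^\dagger\chi-\Phi^{(1)\dagger}Y^\dagger\chi\big].
\end{equation}
By the Cauchy-Schwarz inequality, the $\xi$ integral of its modulus is $O(1)$. All these bounds survive the insertion of the weight $e^{\mu|z|}$, because
\begin{equation}
\mathrm{Re}\,\langle e^{\mu|z|}\chi,e^{\mu|z|}H_\dn\chi\rangle=\|d_1^\dagger e^{\mu|z|}\chi\|^2-\mu^2\|e^{\mu|z|}\chi\|^2 .
\end{equation}
Finally, for $i\ne j$ we have $\langle\Psi_i,\Psi_j\rangle=\langle\Phi_i,\Phi_j\rangle-\langle d_1^\dagger\chi_i,d_1^\dagger\chi_j\rangle=O(1)$, as the two Gaussians have exponentially small overlap. The normalized modes are therefore orthogonal up to $O(1/B)$, and Eq.~(\ref{eq:SAT}) follows.

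By Eq.~(\ref{eq:EST}), $I^\dn$ and $\mathcal P^\dn$ are $O(1/B)$. Eqs.~(\ref{eq:INT}) and (\ref{eq:SAT}) then give
\begin{equation}
I(\tau)=I_\infty(\tau)+O(1/B),\qquad \mathcal P=\mathcal P_\infty+O(1/B),
\end{equation}
uniformly in $\tau$. The limits are determined by $q$ and the $\sigma_i$ alone.

\subsection{Current and charge separation for the Harrington-Shepard caloron}
For the HS caloron, $w_1=0$ and the solution of Eq.~(\ref{eq:SIG}) is
\begin{equation}
\label{eq:SHS}
\sigma=\frac{\rho}{2\pi\sqrt\Pi}\begin{pmatrix}\bar wh\\ b\end{pmatrix},\qquad b=\sum_\ell\frac{(-1)^\ell\,\bar\xi_\ell}{x_\ell^2}.
\end{equation}
This is checked by inserting Eqs.~(\ref{eq:XY}) and (\ref{eq:PSI}) and using $\partial_-b=\bar w\,\partial'_-h$ and $\partial'_+b=-\bar w\,\partial_+h$. The solution is bounded at the poles and decays, and it is unique since $H_\dn>0$. On the axis $w=0$ we have $b=\pi T/\sinh\pi T\xi$. With $s=2\pi T|z|$, we obtain
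\begin{equation}
\label{eq:PROF}
|\sigma(0,\xi)|^2=\frac{\rho^2T^2}{2(\cosh y-\cos t)},\qquad
S=\frac{\rho^2L}{2\pi},\qquad L\equiv\int_0^\infty\frac{ds}{\sinh y}.
\end{equation}
Now we use $\sinh y/(\cosh y-\cos t)=1+2\sum_ke^{-ky}\cos kt$ in Eq.~(\ref{eq:INT}), together with Eqs.~(\ref{eq:KAP}) and (\ref{eq:MOM}). The saturated current and dipole, for arbitrary $\rho T$, are
\begin{eqnarray}
\label{eq:IHS}
I_\infty(\tau)&=&\frac2\pi\sum_{k\ge1}\frac{\sin 2\pi kT\tau}{k}\int_0^\infty ds\,e^{-ky}\left[\frac{k^3s^2}{2}-\frac{1}{L\sinh y}\right],\\
\label{eq:PHS}
\mathcal P_\infty&=&\frac{\rho^2}{2}-\frac{1}{4\pi^2T^2L}\int_0^\infty\frac{s^2\,ds}{\sinh y},
\end{eqnarray}
with $y(s)$ given in Eq.~(\ref{eq:PI}). An anticaloron is the mirror image under $z\to-z$ and gives the opposite signs. In a dilute ensemble of common size, the dipoles thus add up to $(N_I-N_{\bar I})\mathcal P$, where $N_I$ and $N_{\bar I}$ count the calorons and anticalorons.

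The limiting forms follow from
\begin{equation}
\label{eq:SH}
\sinh y=\frac{\sinh s}{s}\sqrt{s^2+2cs\coth s+c^2}.
\end{equation}
For $\rho T\ll1$ one has $L\simeq\ln(2/\pi\rho T)$. If $T\to0$ at fixed $\tau$, the zero-mode term disappears as $1/L$. The current then rises from $-1$ to $+1$ across the instanton, which is the step $2Q$ of Ref.~\cite{KMW}. At fixed $0<t\le\pi$ we find instead
\begin{equation}
\label{eq:LOW}
I_\infty\simeq\frac{1}{\pi L}\int_t^\pi\frac{\pi-t'}{\sin t'}\,dt',\qquad
\mathcal P_\infty\simeq-\frac{7\zeta(3)}{8\pi^2T^2L}.
\end{equation}
For $\rho T\gg1$ one has $e^{-y}\simeq s/(2c\sinh s)$ and $L\simeq\pi^2/(4c)$, so that
\begin{equation}
\label{eq:HIGH}
I_\infty\simeq\left(\frac{\pi^4}{32}-\frac13\right)\frac{\sin2\pi T\tau}{\pi^3\rho^2T^2},\qquad
\mathcal P_\infty\simeq\frac{\rho^2}{2}-\frac1{8T^2}.
\end{equation}
Hence the current of each single caloron decreases at high $T$, because the field becomes static. This is separate from the dilution of the ensemble invoked in Ref.~\cite{NKY}.

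It is also worth noting that the charge separation reverses its direction. The square root in Eq.~(\ref{eq:SH}) increases with $s$. The mean of $s^2$ with the weight $1/\sinh y$ is therefore smaller than its mean with the weight $s/\sinh s$, which is $\pi^2/2$. Thus $\mathcal P_\infty>\rho^2/2-1/(8T^2)$ for all $\rho T$. The dipole is positive for $\rho T\ge1/2$, whereas it is negative for small $\rho T$ by Eq.~(\ref{eq:LOW}).

\subsection{Quark determinant}
The same identity gives the weight of the HS caloron. For every $B$, as $m\to0$,
\begin{equation}
\label{eq:DET}
e^W=\frac m\Lambda\;e^{-B\rho^2/2}\;\|\Psi\|^2\;e^{2W_\dn},
\end{equation}
where $\Psi$ is given by Eqs.~(\ref{eq:ZM}), (\ref{eq:PSI}) and (\ref{eq:SHS}).

At $B=0$ we have $\Psi=\psi$, and this is the known relation between the spinor and scalar determinants~\cite{GPY}. A change of $B$ is the variation of Section III\,A with $\phi=-\delta B|w|^2/4$. If $\phi$ is cut off at $r\sim R$, the cutoff region contributes $O(1/R)$, since the subtracted densities are $O(r^{-4})$. Eqs.~(\ref{eq:VAR}) and (\ref{eq:MOM}) therefore give
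\begin{equation}
\label{eq:DB}
\partial_B(W-2W_\dn)=\frac12\int d^4x\,|w|^2n-\frac{\rho^2}{2}.
\end{equation}
By Eq.~(\ref{eq:PAIR}), the projection of $g\psi$ onto the zero mode is $\Theta=\Psi/\|\Psi\|^2$. As $d_1(g\psi)=0$, we can write $\Theta=g\psi+d_0\eta$ for some $\eta$. Using $\delta g=\phi g$ and $\delta d_0=[\phi,d_0]$, we get $\delta\Theta=\phi\Theta+d_0(\delta\eta-\phi\eta)$. Since $d_0^\dagger\Theta=0$, it follows that $\delta\|\Theta\|^2=2\langle\Theta,\phi\Theta\rangle$, that is,
\begin{equation}
\partial_B\ln\|\Psi\|^2=\frac12\int d^4x\,|w|^2n .
\end{equation}
Integrating Eq.~(\ref{eq:DB}) from $B=0$ proves Eq.~(\ref{eq:DET}).

Inserting Eqs.~(\ref{eq:WD}), (\ref{eq:SAT}) and (\ref{eq:PROF}), we arrive at
\begin{equation}
\label{eq:DETB}
e^W=C_0\,\frac m\Lambda\left(\frac{\Lambda^2}{B}\right)^{1/6}B\rho^2\,L(\rho T)\;e^{-B\rho^2/2}\,\big[1+O(1/B)\big],
\end{equation}
where $C_0$ is a pure number. The thermal screening factor $e^{-\pi^2\rho^2T^2/3}$ of each flavor~\cite{GPY} is replaced by a magnetic one which does not depend on $T$.

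The exponent can be checked independently for $\rho T\gg1$. Outside its core the caloron is then static, with $\Pi\simeq1+\pi\rho^2T/r$ and $\tr A_4^2=\frac12(\partial_r\ln\Pi)^2$. The screening action of the lowest Landau level~\cite{MS} is $(B/4\pi^2)\int d^4x\,\tr A_4^2$, which indeed equals $B\rho^2/2$.

\subsection{The linear regime}
Finally, we connect these results with the linear law of Ref.~\cite{NKY}. Here we keep only the leading term of the usual small-size expansion, and claim no error bound.

Far from a small instanton, the color-singlet part of the scalar propagator~\cite{BCCL} between points $x$ and $x'$ differs from the free one by $-\rho^2/(8\pi^2x^2x'^2)$. This is the effect of a potential $2\pi^2\rho^2\delta^4(x)$ for each of the two colors. Thus $W$ contains the term $4\pi^2\rho^2\langle0|H_\up^{-1}+H_\dn^{-1}|0\rangle$, evaluated at $A=0$.

We probe this term with $\delta a_{3,4}(z,\tau)$. The operator $H_\up$ splits into Landau levels $2lB$ with $l\ge0$ and spin term $+\delta f_{34}$. The operator $H_\dn$ has the levels $l\ge1$ and spin term $-\delta f_{34}$. Each level has the density $B/2\pi$. The orbital terms vanish by charge conjugation, and the spin terms cancel for $l\ge1$. What remains is
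\begin{equation}
\delta W=-2\pi B\rho^2\int d^2\xi\;\delta f_{34}\,\mathcal G^2,\qquad
\mathcal G=-\frac1{2\pi}\ln\Big|\tanh\frac{\pi T\xi}{2}\Big| ,
\end{equation}
where $\mathcal G$ is the antiperiodic Green function on the cylinder. Away from the origin, the curl of the transversely integrated current is then $-\pi B\rho^2T^2/|\sinh\pi T\xi|^2$. This is $B\rho^2L$ times the zero-mode source $-2|\sigma|^2/S$ at small $\rho T$, and we find
\begin{equation}
I\simeq\frac{B\rho^2}{\pi}\int_t^\pi\frac{\pi-t'}{\sin t'}\,dt',\qquad
\mathcal P\simeq-\frac{7\zeta(3)\,B\rho^2}{8\pi^2T^2}.
\end{equation}
These have the same shape as Eq.~(\ref{eq:LOW}), with $1/L$ replaced by $B\rho^2$. The linear and saturated forms meet at $B\rho^2L\sim1$. For $\rho=1/3$ fm one has $\rho^{-2}\simeq0.35\ \mathrm{GeV}^2$, so saturation is within reach of lattice simulations but lies above the fields expected at RHIC.

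\section{Summary and outlook}
We have studied the CME in self-dual gluon fields at finite $T$ with all quark modes included. For every $B$, the longitudinal current, the zero modes and the HS determinant were reduced to zero-field data and a single scalar operator with a gap $2B$. The total current has zero time average and saturates with a correction of order $1/B$. For the HS caloron, the saturated current, the charge dipole and the determinant are given by one-dimensional integrals of elementary functions for all $\rho T$. They can be tested with chiral lattice fermions on a discretized caloron.

The results have several limitations. They concern Euclidean configurations in the chiral limit with trivial holonomy, and do not include interactions between calorons and anticalorons. We have no closed form at intermediate $B$, or for large calorons in weak fields. Eq.~(\ref{eq:DETB}) indicates that dynamical quarks favor sizes with $B\rho^2$ of order a few. An accurate ensemble average therefore requires evaluating $H_\dn^{-1}$ in Eqs.~(\ref{eq:ZM}) and (\ref{eq:DET}) beyond the strong-field limit. This average, the current-current correlations, and the real-time evolution needed for comparison with collision data are left for future work.

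\begin{thebibliography}{99}
\bibitem{KMW} D.~E.~Kharzeev, L.~D.~McLerran and H.~J.~Warringa, Nucl. Phys. A {\bf 803}, 227 (2008).
\bibitem{FKW} K.~Fukushima, D.~E.~Kharzeev and H.~J.~Warringa, Phys. Rev. D {\bf 78}, 074033 (2008).
\bibitem{NKY} S.~i.~Nam, C.~W.~Kao and B.~G.~Yu, arXiv:1011.4783.
\bibitem{HS} B.~J.~Harrington and H.~K.~Shepard, Phys. Rev. D {\bf 17}, 2122 (1978).
\bibitem{BDK} G.~Ba\c{s}ar, G.~V.~Dunne and D.~E.~Kharzeev, Phys. Rev. D {\bf 85}, 045026 (2012).
\bibitem{BCLP} P.~V.~Buividovich, M.~N.~Chernodub, E.~V.~Luschevskaya and M.~I.~Polikarpov, Phys. Rev. D {\bf 80}, 054503 (2009).
\bibitem{ABPZ} M.~Abramczyk, T.~Blum, G.~Petropoulos and R.~Zhou, arXiv:0911.1348.
\bibitem{BBS} F.~Bruckmann, P.~V.~Buividovich and T.~Sulejmanpasic, arXiv:1303.1710.
\bibitem{Bali} G.~S.~Bali, F.~Bruckmann, G.~Endr\H{o}di, Z.~Fodor, S.~D.~Katz and A.~Sch\"afer, arXiv:1401.4141.
\bibitem{Yamamoto} N.~Yamamoto, Phys. Rev. D {\bf 92}, 085011 (2015).
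\bibitem{Brandt} B.~B.~Brandt, G.~Endr\H{o}di, E.~Garnacho-Velasco and G.~Mark\'o, JHEP {\bf 09}, 092 (2024).
\bibitem{BGS} J.-M.~Bismut, H.~Gillet and C.~Soul\'e, Commun. Math. Phys. {\bf 115}, 301 (1988).
\bibitem{CG} E.~Corrigan and P.~Goddard, Annals Phys. {\bf 154}, 253 (1984).
\bibitem{Hor} L.~H\"ormander, Acta Math. {\bf 113}, 89 (1965).
\bibitem{GL} M.~Gromov and H.~B.~Lawson, Publ. Math. IH\'ES {\bf 58}, 83 (1983).
\bibitem{HLM} J.~Hur, C.~Lee and H.~Min, arXiv:1007.4616.
\bibitem{CT} J.~M.~Combes and L.~Thomas, Commun. Math. Phys. {\bf 34}, 251 (1973).
\bibitem{GPY} D.~J.~Gross, R.~D.~Pisarski and L.~G.~Yaffe, Rev. Mod. Phys. {\bf 53}, 43 (1981).
\bibitem{BCCL} L.~S.~Brown, R.~D.~Carlitz, D.~B.~Creamer and C.~Lee, Phys. Rev. D {\bf 17}, 1583 (1978).
\bibitem{MS} V.~A.~Miransky and I.~A.~Shovkovy, Phys. Rev. D {\bf 66}, 045006 (2002).
\end{thebibliography}
\end{document}
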